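\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Two-sided estimates for Monge-Amp\`ere equations]{Two-sided boundary estimates for singular and degenerate Monge-Amp\`ere equations on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $-2<q<n$, we determine the solution of $\det D^2u=|u|^q$ with zero boundary values, at every point of every bounded convex domain in $\R^n$, up to a factor depending only on $n$ and $q$. The answer is an affine invariant capacity of the domain, and it yields a necessary and sufficient condition for finite slope at a boundary point. For $q>n-4$ the capacity reduces to an integral of the volumes of caps, while for $q\le n-4$ these volumes do not suffice. The estimate fails at $q=-2$ when $n\ge3$. We also find the sharp logarithmic growth at a $k$-dimensional face in the critical case $q=2k-n$.
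\end{abstract}

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ $(n\ge2)$ be a bounded convex domain and let $q<n$. We study the size of the non-trivial convex Aleksandrov solution $u\in C(\overline\Omega)$ of
\begin{equation}\label{eq}
\det D^2u=|u|^q\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega.
\end{equation}
This solution exists, is unique, and is negative and smooth in $\Omega$. See \cite[Theorem 4.2, Propositions 2.8 and 4.5]{L1} for $q\ge0$ and \cite[Theorem 1.1]{L2} for $q<0$.

With $d=\dist(\cdot,\p\Omega)$, the known boundary estimates are as follows.
\begin{enumerate}
\item Let $q<n-2$. Near an $(n-1)$-dimensional flat part of $\p\Omega$, Le \cite[Theorem 1.1]{L3} proved that $|u|\ge cd^{2/(n-q)}$ if $q\le0$, and that $|u|\ge cd^\beta$ for each $\beta>2/(n-q)$ if $q>0$. Gu \cite{Gu} reached the endpoint $\beta=2/(n-q)$, and also proved $|u|\ge cd|\log d|^{n/2}$ for $q=n-2>0$. These bounds match the upper bounds in \cite{C,L2,L4}. For $q>n-2$, $u$ is Lipschitz \cite{L4}.
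\item At a $k$-dimensional flat part, Nie \cite{N} showed that the slope of $u$ is infinite if $q\le2k-n$, and that this threshold is sharp under an exterior cone condition. For $q<2k-n$ the growth rate is a known power of $d$; see \cite{JW,N}. For $q=2k-n$, a sharp estimate with a logarithmic factor is anticipated in \cite[Remark 1.4]{N}.
\item H\"older estimates at boundary points satisfying convexity conditions of power type are given in \cite{CJ,JLT,JW}.
\end{enumerate}

The lower bounds among these results all assume a model shape for the boundary. Our aim is to obtain matching upper and lower bounds with no such assumption.

Let $\cA$ be the set of affine functions that are positive in $\Omega$. For $\ell\in\cA$, put
\[
S(\ell)=\sup_\Omega\frac{|u|}{\ell}\in(0,\infty].
\]
These numbers control $u$ pointwise. Given $x\in\Omega$, let $\xi_x$ be the centroid of the polar body $\{\xi:\xi\cdot(y-x)\le1\text{ for all }y\in\Omega\}$, and let $\ell_x(y)=1-\xi_x\cdot(y-x)$. By Lemma \ref{central} below,
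\begin{equation}\label{point}
|u(x)|\le S(\ell_x)\le(n+1)|u(x)|.
\end{equation}

Write $\gamma=n+q+2$ and $X^{\otimes2}=XX^T$. When $\gamma>0$, we define the \emph{capacity}
\[
\cC(\ell)=\sup_\nu\bigg(\int_0^\infty\Big[\det\int_{\{\ell>t\}}\frac{(x,1)^{\otimes2}}{\ell(x)^2}\,d\nu(x)\Big]^{1/\gamma}dt\bigg)^{\gamma},
\]
where $\nu$ runs over the Borel probability measures on $\Omega$. The determinant is that of an $(n+1)\times(n+1)$ matrix. Lemma \ref{discrete} reduces this to a supremum over sequences of numbers.

Unless stated otherwise, the positive constants $c,C$ depend only on $n$ and $q$, and $A\asymp B$ means $cB\le A\le CB$.

\begin{thm}[Two-sided estimates on arbitrary convex domains]\label{main}
Let $-2<q<n$, and let $\Omega\subset\R^n$ be any bounded convex domain. Then
\[
S(\ell)^{n-q}\asymp\cC(\ell)\quad\text{for all }\ell\in\cA.
\]
In particular:
\begin{enumerate}
\item[(i)] $|u(x)|\asymp\cC(\ell_x)^{\frac1{n-q}}$ for all $x\in\Omega$.
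\item[(ii)] $u$ has finite slope, that is, a subgradient, at $z\in\p\Omega$ if and only if $\cC(\ell)<\infty$ for some $\ell\in\cA$ with $\ell(z)=0$.
\end{enumerate}
\end{thm}

The capacity can be compared with the volumes $V_\ell(t)=|\Omega\cap\{\ell<t\}|$ of caps. In analogy with the Wolff potentials of nonlinear potential theory \cite{KM}, set
\[
\cW_r(\ell)=\bigg(\int_0^\infty\big[t^{q-n}V_\ell(t)^2\big]^{1/r}\frac{dt}t\bigg)^r\quad(r>0),\qquad
\cW_0(\ell)=\sup_{t>0}t^{q-n}V_\ell(t)^2 .
\]
Constants in estimates involving $\cW_r$ may also depend on $r$.

\begin{thm}[Optimal estimates by volumes of caps]\label{wolff}
Let $-2<q<n$ and $m=\max\{0,\lfloor (n-q-2)/2\rfloor\}$. For all $\Omega$ and all $\ell\in\cA$,
\begin{equation}\label{sandwich}
c\,\cW_{q+2}(\ell)\le S(\ell)^{n-q}\le C\,\cW_{q+2+m}(\ell).
\end{equation}
Thus $|u(x)|^{n-q}\asymp\cW_{q+2}(\ell_x)$ when $q>n-4$.

If $q\le n-2$, then for each $i\in\{0,\dots,m\}$ there are $\Omega$ and $\ell\in\cA$ such that $V_\ell(t)\asymp\min\{t,1\}^{(n-q)/2}$ and, for $0<\tau\le1/2$,
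\[
\cW_r(\ell+\tau)\asymp|\log\tau|^r,\qquad S(\ell+\tau)^{n-q}\asymp|\log\tau|^{q+2+i}.
\]
Hence neither index in \eqref{sandwich} can be improved, and for $q\le n-4$ the order of magnitude of $V_\ell$ does not determine that of $S(\ell)$.
\end{thm}

For example, if $\det D^2u=1$ and $n=2$ or $3$, then on every bounded convex domain
\[
|u(x)|\asymp\Big(\int_\Omega\ell_x(y)^{-n/2}\,dy\Big)^{2/n}\quad\text{for all }x\in\Omega.
\]

We next specialize to flat parts of any dimension. Here all $q<n$ are allowed.

\begin{thm}[Sharp growth at flat parts of the boundary]\label{face}
Let $q<n$, and let $F\subset\p\Omega$ be a convex set of dimension $k\in\{0,\dots,n-1\}$. Fix $x^*\in\Omega$ and a compact subset $F'$ of the relative interior of $F$. For $z\in F'$, $0<t\le1/2$ and $x=z+t(x^*-z)$, we have
\[
|u(x)|\ge c\,\omega(t),\qquad\text{where }\ \omega(t)=\begin{cases}
t^{\frac{2(n-k)}{n-q}}&\text{if }q<2k-n,\\
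t\,|\log t|^{\frac{k+1}{n-q}}&\text{if }q=2k-n,\\
t&\text{if }q>2k-n.
\end{cases}
\]
If some $\ell\in\cA$ vanishes on $F$ and satisfies $\ell\ge\dist(\cdot,\operatorname{aff}F)$ in $\Omega$, then also $|u(x)|\le C\omega(t)$. Here $c,C$ depend on $n,q,\Omega,F,F',x^*$, and $C$ also on $\ell$.
\end{thm}

Such an $\ell$ exists if $k=n-1$, or if $F$ is a face of a polytope $\Omega$. The case $k=n-1$ contains \cite[Theorem 1.1]{L3} and its sharpening in \cite{Gu}. The new case is $q=2k-n$ with $k\le n-2$, which gives the estimate anticipated by Nie.

Our last result treats the remaining exponents and shows that the threshold $q=-2$ is not an artifact of the proof.

\begin{prop}[Strongly singular equations]\label{sing}
\leavevmode
\begin{enumerate}
\item[(i)] For all $q<n$ and $\ell\in\cA$, we have $c\,\cW_0(\ell)\le S(\ell)^{n-q}\le C\,\cW_n(\ell)$. Consequently,
\[
c\,\cW_0(\ell_x)\le|u(x)|^{n-q}\le C\Big(1+\log\frac{\diam\Omega}{d(x)}\Big)^n\cW_0(\ell_x).
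\]
\item[(ii)] If $q<-n$, then $|u(x)|^{n-q}\asymp V_{\ell_x}(2)^2$ for all $x\in\Omega$.
\item[(iii)] If $q=-2$ and $n\ge3$, then the upper bound $S(\ell)^{n-q}\le C\cC(\ell)$ is false.
\end{enumerate}
\end{prop}

Thus, for $-n\le q\le-2$ and a general domain, we determine $|u|$ only up to a logarithmic factor. For $q=-n-2$, estimates like (ii) are familiar from the theory of affine spheres; compare \cite{BH}.

Here is an outline of the proof of Theorem \ref{main}. A classical projective transformation turns $S(\ell)$ into the maximum of a concave function. For the lower bound, we evaluate this function along a random walk built from the measure $\nu$. The use of martingales is inspired by Gaveau's control formula \cite{Ga}, and the steps are controlled by the optimality condition of Kiefer and Wolfowitz \cite{KW}. For the upper bound, we place a barrier in the Legendre variables and double the variables as in \cite{CIL}. As with the supersolutions of \cite{L3}, the barrier need not be convex.

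Section \ref{prelim} sets up the projective coordinates. Section \ref{lower} contains the lower bounds, and Section \ref{upper} completes the proof of Theorem \ref{main}. In Section \ref{appl} we prove Theorem \ref{wolff}, Proposition \ref{sing}(i) and Theorem \ref{face}. The rest of Proposition \ref{sing} is proved in Section \ref{further}.

\section{Projective coordinates and caps}\label{prelim}

\subsection{The functions $\ell_x$}

\begin{lem}\label{central}
Every $L\in\cA$ satisfies $L\le(n+1)L(x)\ell_x$ in $\Omega$. Moreover, \eqref{point} holds, and $1/(n+1)\le\ell_x\le1+\diam(\Omega)/d(x)$ in $\Omega$.
\end{lem}

\begin{proof}
We have $L(y)/L(x)=1-\xi\cdot(y-x)$ with $\xi$ in the polar body. By Minkowski's theorem on centroids, $\xi_x=(\xi+n\xi')/(n+1)$ for some $\xi'$ in that body. This gives the first claim. To get \eqref{point}, take for $L$ the tangent plane of the concave function $|u|$ at $x$. The bounds on $\ell_x$ follow from the choice $L=1$ and from $|\xi_x|\le1/d(x)$.
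\end{proof}

\subsection{A projective transformation}

The quantities $S(\ell)^{n-q}$, $\cC(\ell)$ and $\cW_r(\ell)$ are all multiplied by $\lambda^{q-n}$ when $\ell$ is replaced by $\lambda\ell$. They are all multiplied by the squared Jacobian when $\Omega$ and $\ell$ are moved by an affine map. They change by bounded factors when $\ell$ is replaced by $\tilde\ell\in\cA$ with $\ell/2\le\tilde\ell\le2\ell$. In comparing them, we may therefore assume that
\begin{equation}\label{norm}
\ell=x_n,\qquad\sup_\Omega x_n=1,\qquad\inf_\Omega x_n\le1/2.
\end{equation}

Write $x=(x',x_n)$. The map $y=(x'/x_n,1/x_n)$ sends $\Omega$ to a convex domain $U$ with $\inf_Uy_n=1$ and $\bar s:=\sup_Uy_n\in[2,\infty]$. Let $v(y)=|u(x)|/x_n$. We have
\[
-D^2v=x_n^{-1}\Big(\frac{\p x}{\p y}\Big)^TD^2u\,\frac{\p x}{\p y},\qquad\Big|\det\frac{\p x}{\p y}\Big|=x_n^{n+1}.
\]
Hence $v$ is concave, $S(\ell)=\sup_Uv$, and
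\begin{equation}\label{veq}
\det(-D^2v)=y_n^{-\gamma}v^q\quad\text{in }U.
\end{equation}
Since $(x,1)/x_n$ is a permutation of $(y,1)$, we also have $\cC(\ell)=\cJ^\gamma$, where
\begin{equation}\label{Jdef}
\cJ=\sup_\nu\int_0^\infty\Big[\det\int_{\{y_n<s\}}(y,1)^{\otimes2}\,d\nu\Big]^{1/\gamma}\frac{ds}{s^2}
\end{equation}
and $\nu$ now runs over the probability measures on $U$.

\subsection{Dyadic caps}

Fix $y_0\in\overline U$ with last coordinate $1$. Write $\avg$ for the Lebesgue average, and define
\[
U_j=U\cap\{y_n<2^j\},\qquad\Gamma_j=\avg_{U_j}(y-y_0)^{\otimes2},\qquad a_j=2^{-\gamma j}|U_j|^2\qquad(j\ge1).
\]
The sets $U_j$ are bounded and convex. By John's lemma, $\sup_{U_j}L^2\asymp\avg_{U_j}L^2$ for affine $L$, and $\det\Gamma_j\asymp|U_j|^2$. By convexity, $U_j-y_0\subset2^{j-i+1}(\overline{U_i}-y_0)$ for $i\le j$. Therefore, as quadratic forms,
\begin{equation}\label{Gamma}
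(y-y_0)^{\otimes2}\le C\Gamma_j\ \ \text{for }y\in\overline{U_j},\qquad c\Gamma_i\le\Gamma_j\le C4^{j-i}\Gamma_i\ \ \text{for }i\le j.
\end{equation}

\begin{lem}[Discrete form of the capacity]\label{discrete}
If $\gamma>0$, then
\[
\cJ\asymp\sup\bigg\{\sum_{J\ge1}2^{-J}\Big[\det\sum_{j=1}^J\e_j\Gamma_j\Big]^{1/\gamma}:\ \e_j\ge0,\ \sum_j\e_j\le1\bigg\}.
\]
\end{lem}

\begin{proof}
The determinant in \eqref{Jdef} is unchanged if $(y,1)$ is replaced by $(y-y_*,1)$, for any point $y_*$. By Fischer's inequality for block matrices, the integral in \eqref{Jdef} is thus at most
\begin{equation}\label{fischer}
\sum_{J\ge1}2^{-J}\Big[\det\int_{U_J}(y-y_*)^{\otimes2}\,d\nu\Big]^{1/\gamma}.
\end{equation}
Taking $y_*=y_0$ and $\e_j=\nu(U_j\cap\{y_n\ge2^{j-1}\})$, we get the upper bound from \eqref{Gamma}.

Conversely, $\avg_{U_j}(y-y_0,1)^{\otimes2}\ge c\diag(\Gamma_j,1)$, because $\sup_{U_j}|L|$ controls both $|L(y_0)|$ and $\sup_{U_j}|L-L(y_0)|$ for affine $L$. Let $\nu_j$ be normalized Lebesgue measure on $U_j$. Any probability measure $\nu\ge\frac12\nu_1+\frac12\sum_j\e_j\nu_j$ gives the lower bound.
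\end{proof}

\begin{lem}[Discrete form of the potentials]\label{shell}
Let $b_j=2^{j(n-q)/2}\,|\Omega\cap\{2^{-j}<x_n<2^{1-j}\}|$. For $r\ge0$ we have $\cW_r(\ell)\asymp\|(b_j)\|_{2/r}^2$. If $\gamma>0$, then also $\cW_r(\ell)\asymp\|(a_j)\|_{1/r}$. Here $1/0=\infty$.
\end{lem}

\begin{proof}
We have
\[
2^{j(n-q)/2}V_\ell(2^{1-j})=\sum_{i\ge j}2^{-(i-j)(n-q)/2}b_i\quad(j\in\mathbb Z),\qquad
a_j^{1/2}\asymp\sum_{i\le j}2^{-(j-i)\gamma/2}b_i\quad(j\ge1).
\]
For a nonnegative sequence, convolution with a geometrically decaying kernel of this kind preserves $\|\cdot\|_p$ up to constants, for every $0<p\le\infty$.
\end{proof}

\section{Lower bounds via a random walk}\label{lower}

Let $\zeta$ be uniformly distributed in the unit ball $B_1$. Suppose that $\phi$ is $C^2$ and convex, with $\det D^2\phi\ge\lambda$, on an ellipsoid $y+B\overline{B_1}$. Then the Laplacian of $\phi(y+B\,\cdot)$ is at least $n(\lambda\det B^2)^{1/n}$ in $B_1$. Hence
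\begin{equation}\label{mean}
\E\,\phi(y+B\zeta)-\phi(y)\ge c(n)\,(\lambda\det B^2)^{1/n}.
\end{equation}

\begin{prop}\label{walk}
Let $\gamma>0$ be arbitrary. Let $U$ be a convex domain with $\inf_Uy_n=1$ and bounded caps $U_j$, and define $\cJ$ by \eqref{Jdef}. If $\phi\in C^2(U)$ is convex, has oscillation at most $T$, and satisfies $\det D^2\phi\ge y_n^{-\gamma}$, then $\cJ^\gamma\le C(n,\gamma)T^n$.
\end{prop}

\begin{proof}
Fix $y_*\in U_1$, write $\hat z=z-y_*$, and let $R_j(\nu)=\int_{U_j}\hat z^{\otimes2}d\nu(z)$. By \eqref{fischer}, it suffices to show that
\[
A:=\sum_{j=1}^N2^{-j}[\det R_j(\nu)]^{1/\gamma}\le CT^{n/\gamma}
\]
for each $N$ and $\nu$. We may assume $A>0$. By Carath\'eodory's theorem, we may also assume that $\nu$ is supported on a finite set $Z\subset U$. Put $\e_j=A^{-1}2^{-j}[\det R_j(\nu)]^{1/\gamma}$, so that $\sum_{j=1}^N\e_j=1$. Terms with a factor $\e_j=0$ are understood to be zero.

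\medskip
{\bf Step 1: Choice of the measure.} Let $\mu=\sum_{z\in Z}\mu_z\delta_z$ maximize $\sum_j\e_j\log\det R_j(\mu)$ among the probability measures on $Z$, and write $R_j=R_j(\mu)$. Differentiating along $(1-t)\mu+t\delta_z$ at $t=0$ gives
\begin{equation}\label{KW}
\sum_{j:\,z\in U_j}\e_j\langle R_j^{-1}\hat z,\hat z\rangle\le n\quad\text{for every }z\in Z.
\end{equation}

\medskip
{\bf Step 2: Random weights.} Let $\zeta_N,\dots,\zeta_1$ be independent copies of $\zeta$, and let $\kappa=1/(4n)$. Starting from $w_z^N=1$, define for $j=N,\dots,1$
\[
w_z^{j-1}=w_z^j+\kappa\sqrt{\e_j}\,\chi_z^j\,\langle R_j^{-1/2}\zeta_j,\hat z\rangle .
\]
Here $\chi_z^j=1$ if $z\in U_j$ and $|w_z^j-1|\le1/2$, and $\chi_z^j=0$ otherwise. By \eqref{KW}, each increment has absolute value at most $1/4$, so $|w_z^j-1|\le3/4$. The increments are martingale differences, so \eqref{KW} also gives $\E(w_z^j-1)^2\le n\kappa^2$. Hence $\mathbb P(\chi_z^j=0)\le4n\kappa^2$ for $z\in U_j$.

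Let $\tilde R_j=\sum_z\mu_z\chi_z^j\hat z^{\otimes2}\le R_j$. When $\e_j>0$,
\[
\E\operatorname{tr}\big(R_j^{-1}(R_j-\tilde R_j)\big)\le4n^2\kappa^2=1/4.
\]
Thus $\tilde R_j\ge R_j/2$ with probability at least $1/2$.

\medskip
{\bf Step 3: The walk.} Let $Y_0=y_*$ and, for $1\le j\le N$,
\[
Y_j=y_*+\frac14\sum_{z\in U_j}\mu_zw_z^j\hat z,\qquad
Y_j'=y_*+\frac14\sum_{z\in U_j}\mu_zw_z^{j-1}\hat z=Y_j+\frac\kappa4\sqrt{\e_j}\,\tilde R_jR_j^{-1/2}\zeta_j.
\]
For all values of the $\zeta_i$, these points are convex combinations of points of $U$. Their last coordinates are at most
\[
H_j:=2+\sum_{z\in U_j}\mu_zz_n,\qquad\text{and}\qquad\sum_j2^{-j}H_j\le4.
\]
Condition on $\zeta_N,\dots,\zeta_{j+1}$. Use \eqref{mean} when $\tilde R_j\ge R_j/2$, and Jensen's inequality otherwise. This yields
\begin{equation}\label{gain}
\E\phi(Y_j')-\E\phi(Y_j)\ge c\,\e_j\big(H_j^{-\gamma}\det R_j\big)^{1/n}.
\end{equation}

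Next, let $m_j=\mu(U_j\cap\{y_n\ge2^{j-1}\})$. We can write $Y_j'=Y_{j-1}+\sigma(\bar z-y_*)$ with $\bar z\in U$ and $0\le\sigma\le m_j/2$. The point $Y_{j-1}+\frac12(\bar z-y_*)$ is still in $U$, so convexity gives
\[
\phi(Y_j')\le\phi(Y_{j-1})+m_jT.
\]
Summing \eqref{gain} over $j$, we obtain
\[
c\sum_j\e_j\big(H_j^{-\gamma}\det R_j\big)^{1/n}\le\phi(Y_0)-\phi(Y_N)+T\le2T.
\]

Finally, we use the weighted arithmetic-geometric mean inequality, the maximality of $\mu$, and that inequality once more:
\[
\sum_j\e_j\Big(\frac{\det R_j}{H_j^\gamma}\Big)^{\frac1n}
\ge\prod_j\Big(\frac{\det R_j(\nu)}{H_j^\gamma}\Big)^{\frac{\e_j}n}
=A^{\frac\gamma n}\prod_j\Big(\frac{2^{-j}H_j}{\e_j}\Big)^{-\frac{\gamma\e_j}n}
\ge(A/4)^{\frac\gamma n}.\qedhere
\]
\end{proof}

The next statement needs no boundary condition, so it can be applied on subdomains.

\begin{prop}[Lower bounds for subsolutions]\label{low}
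Let $q<n$. Suppose that $u\in C^2(\Omega)$ is negative and convex, $\det D^2u\ge|u|^q$, and $|u|\le S\ell$ with $\ell\in\cA$. Then $\cW_0(\ell)\le CS^{n-q}$. If $\gamma>0$, then also $\cC(\ell)\le CS^{n-q}$.
\end{prop}

\begin{proof}
Assume \eqref{norm}. Then $0<v\le S$, and \eqref{veq} holds with ``$\ge$''. Let $\alpha=(n-q)/n$, and set
\[
\phi=-S^{-q/n}v\quad\text{if }q\le0,\qquad\phi=-v^\alpha/\alpha\quad\text{if }0<q<n.
\]
In the second case, $D^2\phi\ge v^{\alpha-1}(-D^2v)$. So in both cases $\phi$ is convex, $\det D^2\phi\ge y_n^{-\gamma}$, and the oscillation of $\phi$ is at most $CS^\alpha$. Proposition \ref{walk} gives the bound for $\cC(\ell)$.

If $b_j>0$, the convex set $U\cap\{2^{j-1}<y_n<2^j\}$ contains an ellipsoid of volume at least $c2^{\gamma j/2}b_j$. Applying \eqref{mean} there gives $b_j^2\le CS^{n-q}$. Lemma \ref{shell} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{upper}

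In this section $q>-2$, which means that $\gamma>n$. In view of Proposition \ref{low}, we have to prove that $S(\ell)^{n-q}\le C\cC(\ell)$.

It suffices to treat the case $\inf_\Omega\ell>0$. Indeed, suppose that $\inf_\Omega\ell=0$. Then $S(\ell)=\lim_{\tau\downarrow0}S(\ell+\tau)$. Choose $x^\tau\in\Omega$ with $\ell(x^\tau)=\tau$. The map $x\mapsto(x+x^\tau)/2$ sends $\Omega$ into itself and pulls $\ell$ back to $(\ell+\tau)/2$. Hence $\cC(\ell+\tau)\le C\cC(\ell)$.

So assume \eqref{norm}, with $U$ bounded. Then $0<\cJ<\infty$, $v\in C(\overline U)$, and $v=0$ on $\p U$. After a shear $y'\mapsto y'+a+by_n$, which preserves \eqref{veq} and $\cJ$, we may assume that $y_0=(0,1)$ and $(0,\bar s)\in\overline U$.

In this section, indices run over the integers $j\ge-8$, and $U_j:=U_1$ for $j\le0$. For $\xi\in\R^{n-1}$, let
\[
h_j(\xi)=\sup_{U_j}|\xi\cdot y'|,\qquad G_j=\diag\big(\avg_{U_j}(y')^{\otimes2},\,4^j\big).
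\]
Dilation about $y_0$ shows that, for $i\le j$ and $y\in\overline U$,
\begin{equation}\label{hj}
h_i\le h_j\le2^{j-i+1}h_i,\qquad|\xi\cdot y'|\le\max\{1,2^{1-j}y_n\}\,h_j(\xi).
\end{equation}

\begin{lem}[Choice of weights]\label{weights}
There are $\e_j>0$ with $\sum_j\e_j\le1$, $2^{-1/2}\le\e_{j+1}/\e_j\le2^{1/2}$, and
\[
\det\sum_{j\le J}\e_jG_j\le C\,(\cJ\,2^J\e_J)^\gamma\quad\text{for all }J\ge-8.
\]
\end{lem}

\begin{proof}
Let $\Psi_J(\e)=2^{-J}[\det\sum_{j\le J}\e_jG_j]^{1/\gamma}$. We first show that
\begin{equation}\label{Psi}
\sum_J\Psi_J(\e)\le C_0\cJ\quad\text{whenever }\e_j\ge0\text{ and }\sum_j\e_j\le1,
\end{equation}
with $C_0=C_0(n,q)$. Let $2^N\le\bar s<2^{N+1}$. For $1\le j\le N$ we have $(0,2^j)\in\overline{U_j}$, so \eqref{Gamma} gives $G_j\le C\Gamma_j$. Also $G_j\le G_1$ for $j\le0$. By Lemma \ref{discrete}, the terms with $J\le N$ add up to at most $C\cJ$. For $J>N$, we use $U=U_{N+1}$ and \eqref{Gamma} to get
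\[
\Psi_J(\e)\le C2^{-J}\big[4^{J-N}\det G_N\big]^{1/\gamma}\le C2^{-(1-2/\gamma)(J-N)}\cJ .
\]
Since $\gamma>2$, this proves \eqref{Psi}.

Now iterate, starting from $\e=0$, the map
\[
\e\mapsto\bigg(\frac1{12}\Big[2^{-(j+8)/2}+\frac1{C_0\cJ}\sum_J2^{-|j-J|/2}\Psi_J(\e)\Big]\bigg)_{j\ge-8}.
\]
This map is order preserving, and by \eqref{Psi} it preserves the condition $\sum_j\e_j\le1$. The iterates therefore increase to a fixed point, which has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\gamma>n$, we can fix $p=p(n,q)$ with
\begin{equation}\label{p}
\gamma(p-n-3)\ge n(p+2).
\end{equation}
The function $g(t)=(4+t)_+^3(1-t)^{-p}$ is $C^2$ on $(-\infty,1)$, and
\[
0\le g',g''\le C(1-t)^{-p-2};\qquad g\ge(1-t)^{-p}\ \text{ and }\ g'\ge(1-t)^{-p-1}\ \text{ for }t\ge-3.
\]
For $\xi\in\R^{n-1}$ and $0<\eta\le2^8$, let
\[
\theta(\xi,\eta)=\min_j\big(1+(2^j\eta)^3-h_j(\xi)^2\big).
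\]
Where $\theta>0$, we define the barrier
\[
P(\xi,\eta)=\sum_j\e_j\avg_{y\in U_j}g\big((\xi\cdot y')^2-(2^j\eta)^3\big),
\]
with the weights of Lemma \ref{weights}. Let $J=J(\eta)\ge-8$ be determined by $1/2<2^J\eta\le1$. Then $\theta\le2$ and $h_J(\xi)^2<2$.

\medskip
{\bf Step 1: Upper bound for $D^2P$.} By \eqref{hj}, for $j\ge J+7$ we have
\[
(2^j\eta)^3-h_j(\xi)^2\ge8^{j-J-1}-2\cdot4^{j-J+1}>4.
\]
These indices contribute neither to $P$ nor to the minimum defining $\theta$. In particular, $\theta$ is continuous and $P$ is $C^2$.

For $j\le J+6$, both $h_j(\xi)$ and $2^j\eta$ are at most $C$. As a function of $(\xi,\eta)$, the argument $t=(\xi\cdot y')^2-(2^j\eta)^3$ of $g$ then satisfies
\[
1-t\ge\theta,\qquad(Dt)^{\otimes2}\le C\diag\big((y')^{\otimes2},4^j\big),\qquad D^2t\le2\diag\big((y')^{\otimes2},0\big).
\]
Therefore
\begin{equation}\label{hess}
D^2P\le C\theta^{-p-2}\sum_{j\le J+6}\e_jG_j .
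\end{equation}

\medskip
{\bf Step 2: Lower bounds for $P$ and $-P_\eta$.} Let $k$ attain the minimum defining $\theta$. Let $i$ be the integer with $\theta/4<2^i\eta\le\theta/2$, and let $j=\max\{i,k\}$. Then $-8\le j\le J+6$ and $2^j\eta>\theta/4$. Hence $2^j\ge c\theta2^J$ and $\e_j\ge c\theta\e_J$. Since $h_j\ge h_k$,
\[
1+(2^j\eta)^3-h_j(\xi)^2\le\theta+(\theta/2)^3\le3\theta/2.
\]
Shrink $U_j$ by a factor $c\theta$ about a point of $\overline{U_j}$ where $|\xi\cdot y'|=h_j(\xi)$. On the resulting subset of $U_j$, which has relative measure $(c\theta)^n$, we have $(\xi\cdot y')^2\ge h_j(\xi)^2-\theta/2$. Thus $1-t\le2\theta\le4$ there. All the terms in $P$ and in $-P_\eta$ are nonnegative, and $-t_\eta=3\cdot2^j(2^j\eta)^2$. Keeping only the $j$-th term, we get
\begin{equation}\label{grad}
P\ge c\,\theta^{n+1-p}\e_J,\qquad-P_\eta\ge c\,\theta^{n+3-p}\,2^J\e_J .
\end{equation}
Combining \eqref{p}, \eqref{hess}, \eqref{grad} and Lemma \ref{weights}, we find that
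\begin{equation}\label{super}
\det D^2P\le C\cJ^\gamma(-P_\eta)^\gamma\quad\text{wherever }D^2P\ge0.
\end{equation}

\medskip
{\bf Step 3: Doubling of variables.} Since $2^J\e_J\to\infty$ as $J\to\infty$, \eqref{grad} allows us to fix $\eta_0\in(0,1/\bar s)$ such that $-P_\eta>\bar s$ whenever $\eta=\eta_0$. Let $S=S(\ell)$ and $\delta=1/132$. Consider
\[
\Phi(y,\xi,\eta)=\frac{v(y)}S+\delta\Big[\frac{\xi\cdot y'}{12}-\eta y_n-P(\xi,\eta)\Big]
\]
on the bounded set where $y\in\overline U$, $\eta_0\le\eta\le2^8$ and $\theta>0$. By \eqref{grad}, $P\to\infty$ as $\theta\to0$ in this set. So $\Phi$ attains its maximum, at a point that we denote by $(y,\xi,\eta)$.

We check that this point is interior. Since $P(0,\eta_0)\le g(0)=64$, we have $\max\Phi\ge1-65\delta$. By \eqref{hj} with $j=J$, we have $|\xi\cdot y'|/12\le1+\eta y_n/2$. As $P\ge0$, it follows that
\[
1\ge\frac{v(y)}S\ge1-66\delta+\frac{\delta\eta y_n}2=\frac12+\frac{\delta\eta y_n}2.
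\]
Hence $v(y)\ge S/2$, so $y\in U$, and $\eta\le132<2^8$. Also $\eta>\eta_0$, because $\Phi_\eta=\delta(-y_n-P_\eta)$ is positive when $\eta=\eta_0$.

At the maximum point we therefore have $-P_\eta=y_n$ and
\[
\begin{pmatrix}-D^2v/S&-\delta E\\-\delta E&\delta D^2P\end{pmatrix}\ge0,\qquad E=\diag\big(\tfrac1{12},\dots,\tfrac1{12},-1\big).
\]
In a nonnegative $2\times2$ block matrix with square blocks, the product of the determinants of the diagonal blocks is at least the squared determinant of the off-diagonal block. Using \eqref{veq}, \eqref{super} and $S/2\le v(y)\le S$, we conclude that
\[
c\le S^{-n}\det(-D^2v)\det D^2P\le CS^{q-n}y_n^{-\gamma}\cJ^\gamma y_n^\gamma=CS^{q-n}\cC(\ell).
\]
This proves $S(\ell)^{n-q}\asymp\cC(\ell)$.

Part (i) now follows from \eqref{point}. For (ii), note that $u$ has a subgradient at $z$ exactly when $S(\ell)<\infty$ for some $\ell\in\cA$ vanishing at $z$.
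\end{proof}

\section{Volumes of caps and flat parts of the boundary}\label{appl}

We begin with a family of model domains. For $0\le i\le n-1$ and $0\le\beta<1$, let
\[
\Omega_{i,\beta}=\big\{(x'',x''',x_n)\in\R^i\times\R^{n-1-i}\times(0,1):\ |x''|<x_n,\ |x'''|<x_n^\beta\big\}.
\]

\begin{lem}\label{model}
Suppose that $1+i+(n-1-i)\beta=(n-q)/2$ and $q+2+i\ge0$. Then on $\Omega_{i,\beta}$, for $0<\tau\le1/2$,
\[
\cW_r(x_n+\tau)\asymp|\log\tau|^r,\qquad\cC(x_n+\tau)\asymp|\log\tau|^{q+2+i}.
\]
\end{lem}

\begin{proof}
Note that $\gamma\ge n-i>0$. Use $(x_n+\tau)/(1+\tau)$ as the last coordinate, so that \eqref{norm} holds, and take $y_0=(0,1)$. Let $2^N\le\bar s<2^{N+1}$, so that $N\asymp|\log\tau|$. By symmetry, $\Gamma_j$ is diagonal. We have
\[
\Gamma_j\asymp\diag\big(I_i,\,4^{(1-\beta)j}I_{n-1-i},\,4^j\big)\ \text{ for }j\le N,\qquad\Gamma_j\asymp\Gamma_N\ \text{ for }j>N.
\]
The relation between $\beta$ and $q$ gives $a_j\asymp1$ for $j\le N$, and $a_j$ decays geometrically afterwards. Lemma \ref{shell} then gives the first claim.

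Take $\e_j=1/N$ for $j\le N$ in Lemma \ref{discrete}. Each term with $N/2\le J\le N$ is at least $cN^{-(n-i)/\gamma}$, so $\cJ\ge cN^{1-(n-i)/\gamma}$.

For arbitrary $(\e_j)$, the terms with $J>N$ add up to at most $C$. For $J\le N$, the $J$-th term is at most $C\bar\e_J^{\,(n-i)/\gamma}$, where $\bar\e_J=\sum_{j\le J}4^{-(1-\beta)(J-j)}\e_j$. Since $\sum_J\bar\e_J\le C$, H\"older's inequality gives $\cJ\le CN^{1-(n-i)/\gamma}$. It remains to note that $\gamma-(n-i)=q+2+i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wolff}]
Assume \eqref{norm}. By Theorem \ref{main}, we may replace $S(\ell)^{n-q}$ by $\cJ^\gamma$.

The $J$-th term in Lemma \ref{discrete} is at least $c(\e_J^na_J)^{1/\gamma}$. Choosing $\e_j$ proportional to $a_j^{1/(q+2)}$ on finite sets of indices gives $\cJ^\gamma\ge c\|(a_j)\|_{1/(q+2)}$. By Lemma \ref{shell}, this is the lower bound in \eqref{sandwich}.

For the upper bound, expand $\det\sum_{j\le J}\e_j\Gamma_j$ in mixed discriminants $\mathcal D$, which are monotone in each nonnegative argument. Let $j_1\le\dots\le j_n\le J$ and $j=j_{m+1}$. By \eqref{Gamma},
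\[
\mathcal D(\Gamma_{j_1},\dots,\Gamma_{j_n})\le C4^{(n-m-1)(J-j)}\det\Gamma_j .
\]
The choice of $m$ ensures that $\sigma:=\gamma-2(n-m-1)>0$. Summing first over all the indices other than $j_{m+1}$, we get
\[
2^{-\gamma J}\det\sum_{j\le J}\e_j\Gamma_j\le C\sum_{j\le J}2^{-\sigma(J-j)}a_j\,(\e_j+\dots+\e_J)^{n-m}.
\]
Let $r=q+2+m=\gamma-(n-m)$. We take $\gamma$-th roots term by term, sum over $J=j+l$, and apply H\"older's inequality in $j$ for each fixed $l$. This gives
\[
\cJ\le C\sum_{l\ge0}2^{-\sigma l/\gamma}(l+1)^{(n-m)/\gamma}\Big(\sum_ja_j^{1/r}\Big)^{r/\gamma}\le C\cW_r(\ell)^{1/\gamma}.
\]
This proves \eqref{sandwich}. If $q>n-4$, then $m=0$.

Finally, let $q\le n-2$ and $0\le i\le m$. Then
\[
\beta=\frac{(n-q-2)/2-i}{n-1-i}\in[0,1).
\]
By Lemma \ref{model} and Theorem \ref{main}, the domain $\Omega_{i,\beta}$ with $\ell=x_n$ has the stated properties.
\end{proof}

To cover all $q<n$, we use the following variant of the comparison principle in \cite[Lemma 2.1]{L4}.

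\begin{lem}\label{comp}
Let $q<n$ and $\ell>0$ on $\overline\Omega$. Let $\phi\in C(\overline\Omega)$ satisfy $|\phi|\le M\ell$. Suppose that near each $x\in\Omega$, $\phi$ is the sum of a convex function and a $C^2$ convex function $\phi_1$ with $\det D^2\phi_1(x)\ge\ell(x)^q$. Then $S(\ell)^{n-q}\le CM^n$.
\end{lem}

\begin{proof}
The ratio $|u|/(2M\ell-\phi)$ attains its maximum $\lambda>0$ at some $x\in\Omega$. There $u$ is touched from below by $\lambda(\phi-2M\ell)$, so $D^2u(x)\ge\lambda D^2\phi_1(x)$. Hence
\[
\lambda^n\ell(x)^q\le|u(x)|^q\le C(\lambda M\ell(x))^q.
\]
Thus $\lambda^{n-q}\le CM^q$, and we conclude from $S(\ell)\le3\lambda M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}(i)]
The lower bound is in Proposition \ref{low}. For the upper bound, since $\cW_n(\ell+\tau)\le\cW_n(\ell)$ for $\tau>0$, we may assume that $\min_{\overline\Omega}\ell=\ell(z)>0$.

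Let $t=2^j\ell(z)$ with $j\ge1$. By John's lemma, there is a linear map $A_t$ with $|\det A_t|\ge c/V_\ell(t)$ and $|A_t(x-z)|\le1$ on $\Omega\cap\{\ell<t\}$. By convexity, $|A_t(x-z)|\le\max\{1,2\ell(x)/t\}$ in $\Omega$. So the convex function
\[
\phi_t(x)=\max\Big\{0,\ t\sqrt{1+|A_t(x-z)|^2}-2t+4\ell(x)\Big\}
\]
satisfies $0\le\phi_t\le6\ell$ in $\Omega$. Where $t/2\le\ell\le t$, it is positive and smooth, with $\det D^2\phi_t\ge ct^n/V_\ell(t)^2$. Apply Lemma \ref{comp} to
\[
\phi=C\sum_t\big[t^{q-n}V_\ell(t)^2\big]^{1/n}\phi_t,
\]
where the sum stops at the first $t\ge\sup_\Omega\ell$. We can take $M=C\cW_n(\ell)^{1/n}$, which gives the upper bound.

The pointwise estimate follows from Lemma \ref{central}. Indeed, $V_{\ell_x}(t)$ vanishes for $t\le1/(n+1)$ and is constant for $t>1+\diam(\Omega)/d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{face}]
Let $i=n-1-k$. Constants in this proof have the dependence given in the theorem.

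\medskip
{\bf Step 1: The lower bound.} For $q>2k-n$, it follows from the concavity of $|u|$. In the other cases, make an affine change of variables so that $z=0$, $x^*=e_n$ and $\Omega_{i,0}\subset\Omega$. This can be done with bounds uniform in $z\in F'$. After multiplication by a constant, $u$ still solves \eqref{eq}.

Let $L=b+b_nx_n+\xi''\cdot x''+\xi'''\cdot x'''$ be the tangent plane of $|u|$ at $te_n$. Since $L\ge0$ on $\Omega_{i,0}$, we have $|\xi'''|\le b$ and $|\xi''|\le b+b_n$. Also $|u(te_n)|=(1-t)b+t(b+b_n)$. It follows that
\[
|u|\le L\le2b+2(b+b_n)x_n\le\frac{4|u(te_n)|}t\,(x_n+t)\quad\text{in }\Omega_{i,0}.
\]
Apply Proposition \ref{low} on $\Omega_{i,0}$ with $\ell=x_n+t$. If $q<2k-n$, use $\cW_0(\ell)\ge ct^{q-n}t^{2(n-k)}$. If $q=2k-n$, use $\cC(\ell)\asymp|\log t|^{k+1}$, which is Lemma \ref{model} with $\beta=0$. In both cases we get $|u(te_n)|\ge c\,\omega(t)$.

\medskip
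{\bf Step 2: The upper bound.} By hypothesis, after an affine change of variables, $\Omega\subset\Omega_{i,0}$ and $x_n$ is a multiple of $\ell$. At the point $x$ in the theorem, $|u(x)|\le Ct\,S(x_n+t)$.

If $q\ne2k-n$, then $\cW_n(x_n+t)\le C\max\{1,t^{q+n-2k}\}$, and Proposition \ref{sing}(i) gives the result.

If $q=2k-n$, let $s=x_n+t$ and $\lambda=|\log t|$. Consider
\[
\phi=\lambda^{-i/n}\Big(\lambda\frac{|x''|^2}s+s|x'''|^2+3s\log s\Big).
\]
The Hessian of the expression in parentheses has diagonal blocks $(2\lambda/s)I_i$ and $2sI_k$ in the variables $(x'',x''')$. Its Schur complement is $(3-2|x'''|^2)/s\ge1/s$. So $\phi$ is convex in $\Omega$, with
\[
\det D^2\phi\ge s^{k-i-1}=s^q,\qquad|\phi|\le C\lambda^{(k+1)/n}s.
\]
Lemma \ref{comp} yields $S(x_n+t)^{n-q}\le C\lambda^{k+1}$, as required.
\end{proof}

\section{Further remarks on strongly singular equations}\label{further}

\begin{proof}[Proof of Proposition \ref{sing}(ii)]
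Write $V=V_{\ell_x}$. We have $V(t)=0$ for $t\le1/(n+1)$. Since $\ell_x(x)=1$, dilation about $x$ gives $V(t)\le t^nV(2)$ for $t\ge2$. As $q+n<0$, it follows that $\cW_n(\ell_x)\le CV(2)^2\le C\cW_0(\ell_x)$. Now use part (i) and \eqref{point}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}(iii)]
Let $\Omega=\Omega_{0,\beta}$ with $\beta=n/(2n-2)<1$. By Lemma \ref{model}, $\cC(x_n+\tau)$ stays bounded as $\tau\downarrow0$. It therefore suffices to show that $S:=S(x_n)$ is infinite.

Suppose that $S<\infty$. By uniqueness, $u$ is radial in $x'$. By concavity, it follows that $|u(0,t)|/t\to S$ as $t\downarrow0$. The convex function $w=Sx_n+u$ thus satisfies
\[
0\le w\le Sx_n,\qquad\det D^2w\ge(Sx_n)^{-2},\qquad w(0,t)=o(t).
\]
Given an integer $N\ge1$, choose $t<2^{-N-1}$ with $w(0,2^{N+1}t)\le St$. We also have $w\le St$ on the disc $\{|x'|\le t^\beta,\ x_n=t\}$. By convexity, $w\le St$ on $\{|x'|<t^\beta/2,\ t<x_n<2^Nt\}$.

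Hence $\phi(y)=S^{2/n}t^{-1}w(t^\beta y',ty_n)$ is defined on $U=\{|y'|<1/2,\ 1<y_n<2^N\}$. It has oscillation at most $S^{1+2/n}$ and satisfies $\det D^2\phi\ge y_n^{-2}$.

Apply Proposition \ref{walk} to this $U$, with the exponent $2$ in place of $\gamma$. Here $\Gamma_j\asymp\diag(I_{n-1},4^j)$ for $j\le N$. So Lemma \ref{discrete} with $\e_j=1/N$ gives $\cJ^2\ge cN$. Therefore $N\le CS^{n+2}$ for every $N$, a contradiction.
\end{proof}

The assumption $q>-2$ entered the proof of Theorem \ref{main} only through the upper bound, chiefly in \eqref{p}. Finding a two-sided estimate without logarithmic loss, valid on all convex domains, for $-n\le q\le-2$ remains open.

\end{document}
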